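# Density of hydrodynamic reductions and classification of Gibbons–Tsarev systems

Claude

*Autonomous unpublished manuscript*

**Abstract**

Multi-phase solutions are shown to be locally dense among all analytic solutions of a regular (2+1)-dimensional quasi-linear system integrable by hydrodynamic reductions. All Gibbons–Tsarev systems with a simple pole on the diagonal are found: their fields are moduli of algebraic curves with jets of local coordinates. It follows that, in the genuinely nonlinear case, every analytic solution is locally a limit of solutions built from Hurwitz spaces.

**Contents**

1. Introduction
2. Hydrodynamic reductions
3. Infinitely many phases
4. Density of multi-phase solutions
5. Classification of Gibbons–Tsarev systems
6. Algebraic reductions

## 1 Introduction

Our aim is to show that the method of hydrodynamic reductions reaches all analytic solutions of an integrable system, and to classify the auxiliary systems on which the method rests. We consider quasi-linear systems
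$$A_1(u)u_t+A_2(u)u_x+A_3(u)u_y=0, \tag{1}$$
where $u=(u_1,\dots,u_n)$ and the $A_i$ are $m\times n$ matrices, $m\ge n$. An $N$-phase solution has the form $u(R^1,\dots,R^N)$, where the Riemann invariants $R^j$ obey two commuting diagonal (1+1)-dimensional systems. Such solutions are found by the generalized hodograph method [21]. The system (1) is integrable by hydrodynamic reductions [4] if the equations for $u(R)$ and the characteristic speeds are compatible for every $N$. These equations form a Gibbons–Tsarev (GT) system. The first one appeared in [6] for the Benney chain.

An $N$-phase solution depends on functions of one variable, whereas the general solution depends on functions of two. In [5] Ferapontov and Khusnutdinova stated their belief that multi-phase solutions are nevertheless locally dense among all solutions; see also [7]. Particular equations have been treated by Riemann–Hilbert and inverse scattering methods [11, 20]. We know of no proof of density, even for the dispersionless KP equation.

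In [17, 18] Odesskii and Sokolov proposed a classification programme whose first step is to list the GT systems. They gave examples related to curves of genus 0, 1 and 2, and expected the generic ones to come from moduli spaces of pointed curves. In [15] Odesskii wrote down Whitham type hierarchies with hypergeometric potentials in all genera and asked for their GT systems. In [16] he constructed GT systems on all moduli spaces of pointed curves, together with degenerations in which points collide. However, a GT system is a purely local object, and it was not known whether a curve must be present at all.

We prove three theorems.

* **Theorem 1** establishes density. Every analytic solution is, on a fixed neighbourhood of a point, a uniform limit of $N$-phase solutions, with an error exponentially small in $N$. Apart from integrability we need only a regularity condition on the symbol. For $m=n\geq2$ it holds whenever the dispersion curve is reduced and irreducible.
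* **Theorem 2** classifies the GT systems with a simple pole on the diagonal. Each is given by a compact Riemann surface, a finite set of points and a Lie algebra of jets of vector fields at these points. No algebraicity, dispersion relation or pseudo-potential is assumed.
* **Theorem 3** combines the two. For a genuinely nonlinear system the approximating reductions can be chosen algebraic, with the critical values of a meromorphic function as Riemann invariants. This is a dispersionless counterpart of the density of finite-gap solutions.

The approximating Riemann invariants are in general complex. For smooth solutions and real Riemann invariants we prove less: every finite jet is attained (Proposition 3).

The paper is arranged as follows. Section 2 fixes the definitions. In Section 3 we rewrite the $N$-phase equations in a form independent of $N$; for the Benney chain this is a variant of the kinetic description [7, 22]. Theorem 1 is proved in Section 4. Section 5 contains the classification, which uses an identity of Razmyslov [19] and the passage from rings of Laurent series to curves familiar from the Krichever correspondence [12]. Section 6 treats algebraic reductions and lists some open questions.

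## 2 Hydrodynamic reductions

All functions are holomorphic unless stated otherwise. Let $U$ be a neighbourhood of $u_0\in\mathbb C^n$. Let $\Sigma$ be a disjoint union of $d$ copies of the disc $|z|<r_0$, with centres $o_1,\dots,o_d$. We reduce $U$ and $r_0$ when necessary. A point of $\Sigma$ and its coordinate are denoted by the same letter, and dependence on $u$ is usually not shown. A prime is the derivative along $\Sigma$, and $\nabla_\nu$ is the derivative in $u$ along a vector $\nu$. Put $\kappa(p,q)=1/(p-q)$ if $p,q$ lie in the same disc, and $\kappa(p,q)=0$ otherwise.

A *GT system* is a system
$$\partial_iu=w_i\,v(p_i),\qquad \partial_ip_j=w_i\,f(p_i,p_j),\qquad \partial_iw_j=w_iw_j\,h(p_i,p_j),\qquad i\ne j, \tag{2}$$
whose cross-derivative conditions hold identically. Here $\partial_i=\partial/\partial R^i$, the vector $v(p)$ is defined on $\Sigma\times U$, and $f(p,q)$, $h(p,q)$ are defined for $p\ne q$. By Darboux's theorem, $u(0)$ and the values of $p_j,w_j$ on the $j$-th axis can be prescribed freely, with distinct $p_j(0)$. GT systems are considered up to changes of $u$, changes $p\to\tilde p(p,u)$, and rescalings of $v(p)$ by a function of $p$ and $u$. The usual normalization is $w_i=\partial_iu_1$.

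Introduce the vector fields $D_p=\nabla_{v(p)}+f(p,z)\partial_z$ on $\Sigma\times U$. As in [16], the cross-derivative conditions for $u$ and for the $p_j$ amount to
$$[D_p,D_q]+f(p,q)D_q'+h(p,q)D_q=f(q,p)D_p'+h(q,p)D_p. \tag{3}$$

**Lemma 1.** Let $u(x),p_j(x),\rho_j(x)$ be given near $x=0$, with distinct $p_j(0)$ and $u_x=\sum\rho_jv(p_j)$. Then (2) has a solution for which $u,p_j,w_j$ equal these functions on the line $R^1=\dots=R^N=x$.

**Proof.** By (2), any derivative of order $l$ of $p_j$ or $w_j$, other than $\partial_j^l$, is expressed through derivatives of lower order. Hence the Taylor coefficients of the data on the axes can be chosen successively so that the formal solution has the required values on the line.

In the coordinates $x=R^N$, $\tau_i=R^i-R^N$ we have $\partial_{\tau_i}=\partial_i$ and $\partial_x=\sum\partial_j$. So (2) expresses the $\tau_i$-derivatives of all unknowns through the unknowns and their $x$-derivatives. The Cauchy–Kovalevskaya theorem, applied to $\tau_1,\dots,\tau_{N-1}$ in turn, shows that the formal solution converges. ∎

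Suppose that after a linear change of $x,y,t$ the system (1) takes the form
$$u_t=Au_x+Bu_y,\qquad au_x+bu_y=0, \tag{4}$$
where $a,b$ are $k\times n$ matrices, $0\le k<n$, and $a(u_0)$ has rank $k$. Put $d=n-k$. A plane wave with covector $dx+p\,dy+\lambda\,dt$ and amplitude $v$ satisfies
$$(A+pB)v=\lambda v,\qquad (a+pb)v=0. \tag{5}$$
We call the system *regular* at $u_0$ if (5) has a solution $\lambda(p)$, $v(p)\neq0$ on $\Sigma\times U$ such that, at $u=u_0$:

* the numbers $\lambda(o_s)$ are pairwise distinct, and $\lambda''(o_s)\ne0$;
* the vectors $v(p)$, $p\in\Sigma$, span $\mathbb C^n$.

The $v(o_s)$ are then eigenvectors of $A$ which form a basis of $\ker a$. Moreover $v(o_s)\wedge v'(o_s)\ne0$. Otherwise we could rescale $v$ so that $v'(o_s)=0$. Differentiating (5) twice would give $v''\in\ker a$ and $(A-\lambda)v''=\lambda''v$, which is impossible.

**Remark 1.** If $m=n$, regularity holds in generic linear coordinates whenever the dispersion curve $\det(\xi_1A_1+\xi_2A_2+\xi_3A_3)=0$ at $u_0$ is reduced and contains no line. Indeed, a generic line meets such a curve transversally at $n$ points, none of which is a flex.

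Regularity also holds for the two standard classes of second order equations with non-degenerate symbol. For quasi-linear equations with coefficients depending on the gradient, $k=1$ and $v=(1,p,\lambda)$. For equations of Hirota type, $k=3$ and $v=(1,p,p^2,\lambda,p\lambda)$.

If $\partial_iu=w_iv(p_i)$, then $u(R)$ solves (4) whenever
$$R^j_y=p_jR^j_x,\qquad R^j_t=\lambda(p_j)R^j_x. \tag{6}$$
These flows commute if $(p_i-p_j)\,\partial_i\lambda(p_j)=(\lambda(p_i)-\lambda(p_j))\,\partial_ip_j$ for $i\neq j$. This is the second equation of (2) with
$$f(p,q)=\frac{(p-q)\,\nabla_{v(p)}\lambda(q)}{\lambda(p)-\lambda(q)-\lambda'(q)(p-q)}. \tag{7}$$
The denominator vanishes only on the diagonal, and to order exactly two. So $f$ has at most a simple pole there.

A regular system is *integrable* if, for some $h$, these $v$ and $f$ define a GT system. Solutions of (2) are then called *reductions*. This is the definition of [4, 18]. For an irreducible dispersion curve it does not matter which part of the curve is used, because the conditions are algebraic in the $p_j$.

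Let $\tau$ stand for $y$ or $t$. Put $\mu(p)=p$ in the first case and $\mu(p)=\lambda(p)$ in the second, and let
$$F(p,q)=(\mu(p)-\mu(q))f(p,q),\qquad G(p,q)=(\mu(p)-\mu(q))h(p,q).$$
With $\rho_j=w_jR^j_x$ and $\mu_j=\mu(p_j)$, equations (2) and (6) give
$$\begin{aligned}
u_x&=\sum_j\rho_jv(p_j), & u_\tau&=\sum_j\rho_j\mu_jv(p_j),\\
\partial_\tau p_j&=\mu_j\partial_xp_j+\sum_{i\ne j}\rho_iF(p_i,p_j),\qquad & \partial_\tau\rho_j&=\partial_x(\mu_j\rho_j)+\rho_j\sum_{i\ne j}\rho_iG(p_i,p_j).
\end{aligned} \tag{8}$$
Any data as in Lemma 1 are the values of such a solution on the line $y=t=0$: take the reduction from the lemma and solve (6) with $R^j=x$ on this line. These data determine the Taylor series of a solution of (8). Therefore a solution of (8) with pairwise distinct $p_j$ comes from a reduction near each of its points. We call it an *$N$-phase solution*.

## 3 Infinitely many phases

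In this section and the next, (4) is regular and integrable.

**Lemma 2.** The function $F$ is holomorphic on $\Sigma\times\Sigma$. If $c(q)=F(q,q)$, then
$$H(p,q)=G(p,q)-2c(q)\kappa(p,q)$$
is also holomorphic, and $H(q,q)=c'(q)$.

**Proof.** The first claim follows from (7). Multiplying the $u$-component of (3) by $\mu(p)-\mu(q)$, we get
$$\begin{aligned}F(p,q)v'(q)+G(p,q)v(q)&+F(q,p)v'(p)+G(q,p)v(p)\\&=(\mu(p)-\mu(q))\big(\nabla_{v(q)}v(p)-\nabla_{v(p)}v(q)\big).\end{aligned} \tag{9}$$
Let $p,q$ lie in one disc. The right side of (9) is divisible by $(p-q)^2$. So is
$$F(p,q)v'(q)+F(q,p)v'(p)+(c(p)+c(q))\frac{v(q)-v(p)}{p-q},$$
since it is holomorphic, symmetric and zero on the diagonal. Put $\tilde G(p,q)=G(p,q)-\frac{c(p)+c(q)}{p-q}$. Then $\tilde G(p,q)v(q)+\tilde G(q,p)v(p)$ is holomorphic and divisible by $(p-q)^2$.

Take the exterior product with $v(p)$ and use $v\wedge v'\ne0$. We find that $\tilde G$ is holomorphic and vanishes on the diagonal. Finally, $H=\tilde G+\frac{c(p)-c(q)}{p-q}$. ∎

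A *density* $\rho$ is a collection of $d$ functions, one for each disc, which are holomorphic for $|z|>r$, with some $r<r_0$, and vanish at infinity. Put
$$\langle\rho,\psi\rangle=\sum_{s=1}^d\frac1{2\pi i}\oint\rho(z)\psi(z)\,dz,$$
where the integrals are over circles in the annuli $r<|z|<r_0$. For a function on these annuli, $[\,\cdot\,]_-$ denotes the negative part of its Laurent series. Define
$$Q(\rho)=\big[-(V\rho)_z+W\rho-c\rho^2\big]_-,\qquad V(z)=\langle\rho,F(\cdot,z)\rangle,\qquad W(z)=\langle\rho,H(\cdot,z)\rangle. \tag{10}$$

**Lemma 3.** If $\rho=\sum\rho_j\kappa(z,p_j)$ with distinct $p_j$, then
$$Q(\rho)=\sum_{i\ne j}\rho_i\rho_j\big(F(p_i,p_j)\kappa(z,p_j)^2+G(p_i,p_j)\kappa(z,p_j)\big). \tag{11}$$
For every density,
$$\langle Q(\rho),v\rangle+\big\langle\rho,\ \nabla_{\langle\rho,\mu v\rangle}v-\mu\nabla_{\langle\rho,v\rangle}v\big\rangle=0. \tag{12}$$

**Proof.** In (10) the coefficient of $(z-p_j)^{-2}$ is $\rho_j(V(p_j)-c(p_j)\rho_j)$. The coefficient of $(z-p_j)^{-1}$ is
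$$\rho_j\Big(W(p_j)-c'(p_j)\rho_j+2c(p_j)\sum_{i\ne j}\rho_i\kappa(p_i,p_j)\Big).$$
By Lemma 2 the terms with $\rho_j^2$ cancel, and (11) follows.

Pair (11) with $v$, symmetrize in $i,j$ and use (9). This gives
$$\langle Q(\rho),v\rangle=-\sum_{i,j}\rho_i\rho_j(\mu_i-\mu_j)\nabla_{v(p_i)}v(p_j),$$
which is (12) for such $\rho$. An arbitrary density is a limit of these, namely of the Riemann sums of its Cauchy integral. ∎

By (11), the density $\rho=\sum\rho_j\kappa(z,p_j)$ of an $N$-phase solution satisfies $u_x=\langle\rho,v\rangle$ and
$$u_\tau=\langle\rho,\mu v\rangle,\qquad \rho_\tau=\partial_x[\mu\rho]_-+Q(\rho),\qquad \tau=y,t. \tag{13}$$
These equations do not involve $N$ and make sense for any density.

## 4 Density of multi-phase solutions

We use the abstract Cauchy–Kovalevskaya theorem [13, 14] in the following form. Let $B_s$, $0<s\le1$, be Banach spaces with $B_s\subset B_{s'}$ and $\|\cdot\|_{s'}\le\|\cdot\|_s$ for $s'<s$. Suppose that $\mathcal F(\tau,\Phi)$ is holomorphic for $|\tau|<\delta$, $\|\Phi\|_s<\delta$, with values in $B_{s'}$ for all $s'<s$, and that
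$$\|\mathcal F(\tau,\Phi)-\mathcal F(\tau,\Psi)\|_{s'}\le\frac{C\|\Phi-\Psi\|_s}{s-s'},\qquad \|\mathcal F(\tau,0)\|_s\le\frac C{1-s}.$$
Then $\Phi_\tau=\mathcal F(\tau,\Phi)$, $\Phi(0)=0$, has a holomorphic solution with $\|\Phi\|_s<\delta$ for $|\tau|<\delta_1(1-s)$, where $\delta_1>0$ depends only on $\delta$ and $C$.

We apply this to the difference between the unknowns and their initial values. Fix $0<r_1<r_2<r_0$, and let $\eta$ denote the remaining variables and parameters. Let $B_s$ consist of the bounded holomorphic unknowns on
$$|\eta|<s\delta,\qquad |z|>r_2-s(r_2-r_1).$$
The operations $\langle\cdot,\cdot\rangle$ and $[\,\cdot\,]_-$ are bounded uniformly in $s$. Hence the right side of (13) is a sum of bounded holomorphic maps from a ball of $B_s$ to $B_s$, and of first derivatives of such maps in $\eta$ and $z$. The hypotheses follow from Cauchy's inequalities.

Thus data which are bounded for $|z|>r_1$, with $u$ close to $u_0$, give a solution which is bounded for $|z|>r_2$ on some polydisc. The polydisc and the bound depend only on the domain and the bound of the data. The solution is unique, because its Taylor coefficients in $\tau$ are determined recursively.

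From now on $u$ is an arbitrary solution of (4) near the origin, with $u(0)=u_0$. We first attach a density to it.

**Proposition 1.** For every $r\in(0,r_0)$ there is a density $\rho(z,x,y)$, bounded for $|z|>r$ and small $x,y$, such that $u(x,y,0)$ and $\rho$ satisfy $u_x=\langle\rho,v\rangle$ and equations (13) with $\tau=y$.

**Proof.** We take $\sigma=[z\rho]_-$ as the unknown and solve in the direction of $x$. Write $\rho=(\beta+\sigma)/z$, where $\beta=(\beta_1,\dots,\beta_d)$ does not depend on $z$. Then
$$\langle\rho,v\rangle=\sum_s\beta_sv(o_s)+\langle\sigma/z,v\rangle,\qquad \langle\rho,zv\rangle=\langle\sigma,v\rangle.$$
Let $\pi$ be a fixed projection of $\mathbb C^n$ onto $\ker a(u_0)$. The condition $\pi\langle\rho,v\rangle=\pi u_x$ determines $\beta$. This makes $\rho$ a bounded affine function of $\sigma$, holomorphic in $x,y$. The second equation of (13) becomes
$$\sigma_x=\rho_y-Q(\rho),$$
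to which the existence theorem above applies.

The vectors $v(p)$ span $\mathbb C^n$, and hence so do finitely many of their Taylor coefficients at the centres. So we can choose the initial value $\sigma(z,0,y)$, polynomial in $1/z$, such that $\langle\sigma,v\rangle=u_y$ at $x=0$.

It remains to show that
$$\Delta_1=u_x-\langle\rho,v\rangle,\qquad \Delta_2=u_y-\langle\sigma,v\rangle$$
vanish. We have $\pi\Delta_1=0$, and $a\Delta_1+b\Delta_2=0$ by (4) and (5). The map $(\pi,a)$ is injective, so $\Delta_1$ is a linear function of $\Delta_2$ with holomorphic coefficients. By (12),
$$\partial_x\Delta_2-\partial_y\Delta_1=\langle Q(\rho),v\rangle+\langle\rho,\nabla_{u_y}v-z\nabla_{u_x}v\rangle=\langle\rho,\nabla_{\Delta_2}v-z\nabla_{\Delta_1}v\rangle.$$
Thus $\Delta_2$ solves a linear homogeneous evolution equation in $x$ and vanishes at $x=0$. Hence $\Delta_2=\Delta_1=0$. ∎

Put $\rho^0(z,x)=\rho(z,x,0)$, and let $r\le r_1<r_2<r_0$.

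**Proposition 2.** Let $u_M$ be germs of multi-phase solutions at the origin, with $u_M(0)=u_0$ and $|p_j(0)|<r_1$. Suppose that their densities $\rho^0_M$ on the line $y=t=0$ extend to $|x|<\delta$, $|z|>r_1$, and satisfy there
$$|\rho^0_M-\rho^0|\le\varepsilon_M,\qquad 0<\varepsilon_M\to0.$$
Then, for large $M$, the $u_M$ extend to a polydisc $\Omega$ independent of $M$, and $|u_M-u|\le C\varepsilon_M$ on $\Omega$. Their densities $\rho_M$ extend to $\Omega\times\{|z|>r_2\}$ and are uniformly bounded there.

**Proof.** For $|\epsilon|<1$, take the density $\rho^0+\epsilon(\rho^0_M-\rho^0)/\varepsilon_M$ on the line. Solve the ordinary differential equation $u_x=\langle\rho,v\rangle$ with initial value $u_0$. Then solve (13) with $\tau=y$ on the plane $t=0$, and then (13) with $\tau=t$. The data are uniformly bounded. So the result is holomorphic and uniformly bounded on a fixed polydisc in $x,y,t,\epsilon$, for $|z|>r_2$.

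For $\epsilon=\varepsilon_M$ it coincides near the origin with $(u_M,\rho_M)$, by uniqueness. For $\epsilon=0$ its first component is a function $u_*$ independent of $M$. By Proposition 1 and uniqueness, $u_*=u$ at $t=0$.

The Schwarz lemma in $\epsilon$ gives $|u_M-u_*|\le C\varepsilon_M$. Each $u_M$ solves (4) on $\Omega$ by analytic continuation, so $u_*$ solves (4) as well. It has the same Cauchy data as $u$, hence $u_*=u$. ∎

**Theorem 1.** Let (4) be regular at $u_0$ and integrable, and let $u$ be a holomorphic solution near the origin with $u(0)=u_0$. There are a polydisc $\Omega$ about the origin and a constant $C$ with the following property. For every large $M$ there is a $dM$-phase solution $u_M$, defined on all of $\Omega$, such that $|u_M-u|\le C\,2^{-M}$ on $\Omega$.

**Proof.** Put $r=r_0/8$, and choose $\rho$ in Proposition 1 bounded for $|z|>r/4$. On each disc let $\Pi(z,x)$ be the polynomial part of $z^M\rho^0$; its degree is less than $M$. Add to it a constant of modulus less than $(r/4)^M$ so that $\Pi(z,0)\ne0$ at the roots of $z^M=r^M$. By Cauchy's estimates, $z^{-M}\Pi$ is bounded for $|z|\ge r/3$ uniformly in $M$, and
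$$\rho^0_M:=\frac{\Pi}{z^M-r^M}=\rho^0+O(2^{-M})\qquad\text{for }|z|\ge2r.$$
This density has $dM$ simple poles. By Section 2 it is the density, on the line, of a germ $u_M$ of a $dM$-phase solution with $u_M(0)=u_0$. Proposition 2, with $r_1=2r$ and $r_2=3r$, gives the extension and the estimate.

We still have to show that the phases survive, and do not collide, on a polydisc independent of $M$. Equations (13) hold for $\rho_M$ on $\Omega$ by analytic continuation. On the annuli $3r<|z|<r_0$ they read
$$\partial_\tau\rho_M-\mu\,\partial_x\rho_M+V\partial_z\rho_M=e_0+e_1\rho_M-c\rho_M^2. \tag{14}$$
Here $e_1=\partial_x\mu-V_z+W$, and $-e_0$ is the non-negative Laurent part of $(\mu\rho_M)_x-(V\rho_M)_z+W\rho_M-c\rho_M^2$. The coefficients $\mu,V,e_0,e_1,c$ are holomorphic in the *whole* discs. They are bounded uniformly in $M$ for $|z|<7r$, on a smaller polydisc.

Along its characteristics (14) is a Riccati equation, whose flow is fractional linear. Start from $(z,x,y,t)$ with $|z|<6r$. Follow the characteristics for $\tau=t$ back to $t=0$, and then those for $\tau=y$ back to $y=0$, arriving at $(\hat z,\hat x)$. For $4r<|z|<6r$, on a fixed polydisc, we obtain
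$$\rho_M=\frac{\alpha_{11}\rho_M^0(\hat z,\hat x)+\alpha_{12}}{\alpha_{21}\rho^0_M(\hat z,\hat x)+\alpha_{22}}. \tag{15}$$
The functions $\hat z,\hat x,\alpha_{ij}$ are holomorphic for all $|z|<6r$. For $|z|\le5r$, the differences $\hat z-z$, $\hat x-x$, $\alpha_{ij}-\delta_{ij}$ and their $z$-derivatives are $O(|y|+|t|)$, uniformly in $M$. Thus (15) continues $\rho_M$ meromorphically into the discs, with denominator
$$\mathcal D=\alpha_{21}\Pi(\hat z,\hat x)+\alpha_{22}(\hat z^M-r^M).$$

Where $|\hat z|\le r/2$, the maximum principle gives $|\Pi|\le C(r/2)^M$. So $\mathcal D\ne0$ there for large $M$. Where $|\hat z|\ge r/2$, write
$$\mathcal D=\alpha_{22}(\hat z^M\chi-r^M),\qquad \chi=1+\frac{\alpha_{21}}{\alpha_{22}}\,\hat z^{-M}\Pi(\hat z,\hat x).$$
Reduce the polydisc, independently of $M$, so that for $|z|\le 5r$ we have $|\chi-1|<1/2$, $|\hat z-z|<r$ and $|\hat z_z-1|<1/2$. The derivative $\chi_z$ is uniformly bounded. At a zero of $\mathcal D$,
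$$\partial_z(\hat z^M\chi)=r^M\Big(M\frac{\hat z_z}{\hat z}+\frac{\chi_z}{\chi}\Big)\ne0$$
for large $M$. So all zeros are simple. On the circle $|z|=5r$ the winding number of $\mathcal D$ is $M$.

Hence $\mathcal D$ has $M$ distinct zeros in each disc, and they are holomorphic functions on the polydisc. As $\rho_M$ vanishes at infinity, it equals $\sum\rho_j\kappa(z,p_j)$, where the $p_j$ are these zeros and the $\rho_j$ are holomorphic. Near the origin all the residues are non-zero, so these are the $p_j,\rho_j$ of our germ. Equations (8) hold on the whole polydisc by analytic continuation. ∎

**Proposition 3.** Under the same assumptions on (4), every formal power series solution with $u(0)=u_0$ agrees to any given order $l\geq1$ with an $(n+ld)$-phase solution. If the system, the series and the $\lambda(o_s)$ are real, then the reduction and the Riemann invariants can be taken real.

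**Proof.** Let $E_l$ be the space of $(X_0,\dots,X_l)\in(\mathbb C^n)^{l+1}$ with $aX_i+bX_{i+1}=0$ at $u_0$. Its dimension is $n+ld$.

It is spanned by the vectors $(v(p),pv(p),\dots,p^lv(p))$. Indeed, their span contains the vector with $X_i=\langle\rho,z^iv\rangle$ for any density $\rho$. The choice $\rho=z^{-l}\sigma$ makes $X_l$ arbitrary. The choice $\rho=\beta z^{-i-1}$ makes $X_i$ an arbitrary element of $\ker a$ and all later components zero.

Choose points $p_j$, real in the real case, which give a basis of $E_l$. The truncations of these vectors span $E_{l'}$ for each $l'\le l$. Consider the multi-phase solution $\tilde u$ with $\tilde u(0)=u_0$, and with constant $p_j$ and polynomial $\rho_j(x)$ on the line. By (8),
$$\partial_x^{l'-i}\partial_y^i\tilde u(0)=\sum_j\rho_j^{(l'-1)}(0)\,p_j^iv(p_j)+\dots,$$
where the dots involve only lower derivatives of the $\rho_j$.

Suppose $\tilde u$ and $u$ agree to order $l'-1$ on the plane $t=0$. By the second equation of (4), the differences of their derivatives of order $l'$ form an element of $E_{l'}$. We remove it by changing the $\rho_j^{(l'-1)}(0)$, and continue by induction. Derivatives involving $t$ then agree by the first equation of (4). ∎

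**Remark 2.** Theorem 1 does not require genuine nonlinearity. In the real analytic case all choices in its proof can be made invariant under complex conjugation. The $u_M$ are then real, although their phases need not be.

## 5 Classification of Gibbons–Tsarev systems

We now consider (2) on its own, with any number $d$ of discs. Following [16], call it *non-degenerate* if $f$ has a simple pole on the diagonal with nowhere vanishing residue. After rescaling $v$, the difference $f-\kappa$ is holomorphic.

Call the system *transitive* if the $v(p)$ span $\mathbb C^n$. This is no real restriction. By (3) the $v(p)$ span an involutive distribution, so near a generic point any GT system is a family of transitive ones.

The following construction is the action of vector fields on moduli spaces [1, 9], used in [16]. We only add a quotient by a Lie algebra.

Let $\mathcal E$ be a compact Riemann surface, with components of genera $g_i$. Let $S\subset\mathcal E$ be a finite set, with a local coordinate $\zeta$ centred at each of its points. Fix $l\ge1$ and a Lie subalgebra
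$$\mathfrak h\subset\mathfrak b=\bigoplus_S\ \zeta\,\mathbb C[[\zeta]]\partial_\zeta\big/\zeta^{l+1}\mathbb C[[\zeta]]\partial_\zeta.$$
A vector field is *allowed* if it is holomorphic near $S$, vanishes on $S$, and has its class in $\mathfrak h$. We assume that $(\mathcal E,S,\mathfrak h)$ is *stable*: no non-zero holomorphic vector field on $\mathcal E$ is allowed.

Let $\mathcal M$ be the local moduli space of $\mathcal E$ with the points $S$ and the $l$-jets of $\zeta$. It is smooth, with tangent space $\mathcal H=H^1(\mathcal E,T(-(l+1)S))$. The algebra $\mathfrak h$ acts on $\mathcal M$ by changing the jets, and $\mathfrak h\to\mathcal H$ is injective by stability. Let $U\subset\mathcal M$ be a transversal to the orbits, which we identify with the local orbit space. By the Riemann–Roch theorem its dimension is
$$n=\sum_i(3g_i-3)+|S|+\dim\mathfrak b/\mathfrak h. \tag{16}$$

Consider the family $\mathcal E_u$ over $U$, and vector fields on its total space given along a fibre. Such a field is *admissible* if it projects to a single vector $\nu\in T_uU$ and its $\partial_\zeta$-part, in the coordinates $(\zeta,u)$, is allowed. This condition is unchanged when $\zeta$ is transformed by a $u$-dependent element of $\exp\mathfrak h$.

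Suppose we prescribe $\nu$, the class in $\mathfrak h$, and vertical polar parts outside $S$. The obstruction to finding such a field is the sum, with signs, of the images of these three data in $\mathcal H$. The map $T_uU\oplus\mathfrak h\to\mathcal H$ is bijective, and $H^0(T(-(l+1)S))=0$. Hence *there is exactly one admissible field with given polar parts*.

Choose discs $\Sigma\times U$ in the family, disjoint from $S$ and meeting every component. Let $D_p$ be the admissible field whose only singularity is $\kappa(p,z)\partial_z$. On $\Sigma\times U$ it has the form $\nabla_{v(p)}+f(p,z)\partial_z$.

**Proposition 4.** These $v$ and $f$, together with $h(p,q)=2\partial_qf(p,q)$, define a non-degenerate transitive GT system.

**Proof.** Commutators of admissible fields are admissible, since $\mathfrak h$ is a fixed subalgebra. The polar part of $[D_p,D_q]$ at $z=q$ is
$$\Big(\frac{f(p,q)}{(q-z)^2}-\frac{2\partial_qf(p,q)}{q-z}\Big)\partial_z.$$
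It cancels against that of $f(p,q)D_q'+h(p,q)D_q$. The same happens at $z=p$. So the two sides of (3) differ by an admissible field without poles, which is zero.

To check the conditions for the $w_j$, let $\partial_i$ act on functions $\psi(z,u)$ as $w_iD_{p_i}$. By (3) these operators commute on $\psi$ and on the $p_j$. Antisymmetrizing $\partial_i\partial_j\partial_k\psi$ therefore gives
$$\sum_{\rm cyclic}\big([\partial_i,\partial_j]w_k\big)D_{p_k}=0.$$
The three fields have different poles, so all three coefficients vanish.

Finally, a covector annihilating all the $v(p)$ gives, by Serre duality, a quadratic differential vanishing on $\Sigma$. It must be zero, which proves transitivity. ∎

**Theorem 2.** Every non-degenerate transitive GT system is equivalent, near $u_0$ and the centres of the discs, to the system of Proposition 4 for some stable triple $(\mathcal E,S,\mathfrak h)$.

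**Proof.** *Step 1: a Lie algebra.* For a density $\rho$ independent of $u$, put
$$D_\rho=\langle\rho,D_\bullet\rangle=\nabla_{\langle\rho,v\rangle}+\theta_\rho(z)\partial_z,$$
where $z$ lies outside the contours. Since $f-\kappa$ is holomorphic, $[\theta_\rho]_-=-\rho$. At $u=u_0$ define
$$\mathfrak a=\{\theta_\rho\partial_z:\ \rho\text{ is polynomial in }1/z,\ \langle\rho,v\rangle=0\}.$$
This is a space of vector fields on $\Sigma$ with poles at the centres only.

Let $\rho,\tilde\rho$ give two elements of $\mathfrak a$. Integrate (3) against $\rho(p)\tilde\rho(q)$ over small circles of different radii. The terms other than the commutator depend linearly and continuously on the function $p\mapsto D_p$. By Cauchy's formula, therefore, $[D_\rho,D_{\tilde\rho}]=D_{\hat\rho}$ at $u_0$ for some density $\hat\rho$.

Both $\langle\rho,v\rangle$ and $\langle\tilde\rho,v\rangle$ vanish at $u_0$, so the commutator there equals $[\theta_\rho\partial_z,\theta_{\tilde\rho}\partial_z]$. Hence $\langle\hat\rho,v\rangle=0$, and $\hat\rho$ is polynomial in $1/z$. Thus $\mathfrak a$ is a Lie algebra. It has two further properties.

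(a) It contains no non-zero holomorphic field.

(b) There is $j_0$ such that, for each $s$ and each $j>j_0$, it contains a field with a pole of order exactly $j$ at $o_s$ and of order at most $j_0$ at the other centres.

The first is clear. The second holds because the $n$ conditions $\langle\rho,v\rangle=0$ can be met by correcting $\rho$ by $n$ fixed polar parts.

*Step 2: a curve.* Let $\mathcal A$ be the algebra of functions $\psi$ on $\Sigma$, with poles at the centres only, such that $\psi\mathfrak a\subset\mathfrak a$. For vector fields in one variable we have Razmyslov's identity [19]
$$\sum_{\sigma\in S_3}\operatorname{sgn}\sigma\,[\theta_{\sigma(1)},[\theta_{\sigma(2)},[\theta_{\sigma(3)},\theta]]]=-2\,\mathrm{Wr}(\theta_1,\theta_2,\theta_3)\,\theta, \tag{17}$$
where $\mathrm{Wr}$ is the Wronskian of the coefficients. Indeed, each term on the left contains three derivatives, and skew-symmetry forces them to be distributed as $0,1,2$ among the $\theta_i$. The constant is found from $\theta_i=z^{i-1}\partial_z$.

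So $\mathcal A$ contains all Wronskians of elements of $\mathfrak a$. Poles of distinct orders $j_1,j_2,j_3$ give a pole of order $j_1+j_2+j_3+3$. Hence $\mathcal A$ also has property (b), with a larger $j_0$.

Holomorphic elements $\psi\in\mathcal A$ are locally constant. To see this, take a field in $\mathfrak a$ with poles at all the centres and multiply it by a high power of $\prod_s(\psi-\psi(o_s))$. The result is holomorphic, so it is zero by (a).

Choose $\varphi\in\mathcal A$ with poles of orders $e_s>0$ at all the centres, and put $e=\sum e_s$. Let $\mathcal A_j$ consist of the elements with poles of orders at most $je_s$. Then $\mathcal A_j=0$ for $j<0$, and $\dim\mathcal A_j/\mathcal A_{j-1}=e$ for large $j$. Multiplication by $\varphi$ is injective on these quotients. So $\mathcal A$ is a free $\mathbb C[\varphi]$-module of rank $e$. Having no nilpotents, it is the coordinate ring of a reduced affine curve.

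Let $\mathcal E^\circ$ be the normalization of this curve and $\mathcal E$ its smooth completion. Evaluation gives a holomorphic map $\Sigma\to\mathcal E$ which sends the centres to poles of $\varphi$. By (b) it is unramified at the centres and separates them. The degree of $\varphi$ is $e$, so $\varphi$ has no other poles. After reducing $r_0$ we have $\Sigma\subset\mathcal E$ and $\mathcal E^\circ=\mathcal E\setminus\{o_1,\dots,o_d\}$, and every component contains a centre.

Elements of $\mathfrak a$ are derivations of $\mathcal A$, because
$$\theta(\psi)\tilde\theta=[\theta,\psi\tilde\theta]-\psi[\theta,\tilde\theta].$$
So each $\theta=\theta(\varphi)\partial_\varphi$ is a meromorphic field on $\mathcal E$. It has no pole in $\mathcal E^\circ$. Indeed, $\mathcal A$ contains the conductor ideal, and hence functions with any large order of vanishing at a given point. If $\theta$ had a pole of order $j$ there, repeated application of $\theta$ to a function whose order is not divisible by $j+1$ would produce a pole.

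Since $\mathfrak a$ is an $\mathcal A$-module, it contains all algebraic vector fields on $\mathcal E^\circ$ which vanish on some effective divisor $Z$. Take $Z$ minimal, and let $S$ be its support. Reducing $r_0$ again, we make $\Sigma$ disjoint from $S$.

Every $\theta\in\mathfrak a$ vanishes on $S$. Suppose not, and let $\theta(P)\ne0$ with $P\in S$. Commute $\theta$ with a field whose order is exactly $Z_P$ at $P$ and exceeds that of $Z$ at the other points of $S$. The result shows that $Z$ can be replaced by $Z-P$, a contradiction.

Choose coordinates $\zeta$ and a large $l$, and let $\mathfrak h$ be the image of $\mathfrak a$ in $\mathfrak b$. Then $\mathfrak a$ is exactly the algebra of allowed algebraic fields on $\mathcal E^\circ$. The triple is stable by (a).

*Step 3: a family of curves.* Put $r=r_0/8$. Choose $n$ points with $|p_i|<r$ such that the $v(p_i)$ form a basis at $u_0$. Extend them to a solution of (2) with $N=n$, $u(0)=u_0$ and $w_i(0)\ne0$. The $R^i$ are then coordinates on $U$.

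The fields $w_iD_{p_i}$ project to $\partial/\partial R^i$, and they commute by (2) and (3). So on the annuli $2r<|z|<5r$ there is a function $\Lambda(z,u)$ with
$$D_{p_i}\Lambda=0,\qquad \Lambda(z,u_0)=z.$$
Use $\Lambda$ to glue the discs to the fixed exterior $\mathcal E\setminus\{|z|\le3r\}$ along $3r<|\Lambda|<4r$. This gives a family $\mathcal E_u$, carrying the points $S$ and the coordinates $\zeta$.

For $|p|<r$, in the exterior chart,
$$D_p=\nabla_{v(p)}+\vartheta_p\,\partial_\Lambda,\qquad \vartheta_p=D_p\Lambda.$$
Let $\mathfrak K$ be the space of fields on the gluing annuli which extend to allowed holomorphic fields on the exterior. It contains $\mathfrak a$, and it is closed by the maximum principle. We claim that $\vartheta_p\partial_\Lambda\in\mathfrak K$ for all $u$.

At $u_0$ write $v(p)=\sum\beta_iv(p_i)$. Then $\vartheta_p=\theta_\rho$, where $\rho=\kappa(\cdot,p)-\sum\beta_i\kappa(\cdot,p_i)$ satisfies $\langle\rho,v\rangle=0$. This $\rho$ is a limit, for $|z|\geq 2r$, of polynomials in $1/z$ satisfying the same $n$ conditions. So the claim holds at $u_0$.

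Now apply (3) to $\Lambda$, put $q=p_i(u)$ and use $\vartheta_{p_i(u)}=0$. We find that the derivative of $\vartheta_p$ in $R^i$, at fixed $\Lambda$, is a linear combination of $\vartheta_p$, $\vartheta_p'$ and $\vartheta'_{p_i}$. The coefficients depend only on $p$ and $R$, and are holomorphic for $p\ne p_i$.

Let $\ell$ be a continuous linear functional vanishing on $\mathfrak K$. The function $\ell(\vartheta_p)$ is holomorphic in $p$ and $R$, satisfies the same linear equations, and vanishes at $R=0$. By induction on the order, all its Taylor coefficients in $R$ vanish. The claim follows by the Hahn–Banach theorem.

Thus each $D_p$ extends to an admissible field on $\mathcal E_u$ with its only pole at $p$. Our family defines a map $U\to\mathcal M$. By what we have just proved, its differential at $u_0$, taken modulo $\mathfrak h$, sends $\langle\rho,v\rangle$ to the class of the polar part $\rho\,\partial_z$, up to a fixed sign.

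Polar parts at the centres map onto $T_{u_0}U$ by transitivity, and onto $\mathcal H/\mathfrak h$ because $\mathcal E^\circ$ is affine. Both maps have the same kernel, namely the polar parts of $\mathfrak a$. So $T_{u_0}U\to\mathcal H/\mathfrak h$ is bijective, and $U$ is a transversal to the orbits. By uniqueness of admissible fields, our $D_p$ are those of Proposition 4. The function $h$ is determined by the poles in (3). ∎

**Remark 3.** For $\mathfrak h=\mathfrak b$ we get the systems on the moduli spaces of pointed curves from [16]. The original system of [6] corresponds to $\mathcal E=\mathbb CP^1$, $S=\{\infty\}$, $l=3$ and $\mathfrak h=0$. For connected $\mathcal E$, formula (16) bounds the genus by $n/3+1$. Lie subalgebras of vector fields on a curve given in advance are studied in [2].

**Remark 4.** The pole of $f$ is essential. If $f=h=0$, then (2) is compatible for an arbitrary $v(p)$ independent of $u$ [17].

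## 6 Algebraic reductions

Let (4) be regular and integrable. Assume also that it is *genuinely nonlinear*, that is, $\nabla_{v(o_s)}\lambda(o_s)\ne0$ at $u_0$ for all $s$. By (7) its GT system is non-degenerate, and it is transitive by regularity. So we may identify it with one of the systems of Proposition 4.

Let $L$ be a meromorphic function on $\mathcal E_{u_0}$, non-constant on each component, with poles in $\Sigma$ only. Suppose that the zeros $p_1,\dots,p_N$ of $dL$ are simple and lie in $\Sigma$. The critical values $R^j=L(p_j)$ are local coordinates on the Hurwitz space of such coverings with fixed orders of poles. Since $L$ is a local coordinate near $S$, the points $S$ and the coordinates $\zeta$ carry over to nearby coverings. This defines a map $R\mapsto u(R)$ from the Hurwitz space to $U$.

The field $\partial/\partial R^j$, taken at fixed $L$, is admissible. In the discs its vertical part is $-(\partial_jL/L')\partial_z$, whose only singularity is a simple pole at $p_j$. So it equals $w_jD_{p_j}$ with $w_j=1/L''(p_j)$.

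This gives the first equation of (2). The second holds because $\partial_ip_j=-\partial_iL'/L''$ at $p_j$, which is the value of $-\partial_iL/L'$ there. The third follows from (3), since the fields commute. We call this reduction *algebraic*. Reductions of this kind go back to Krichever [10] and Dubrovin [3].

**Theorem 3.** Let (4) be regular, integrable and genuinely nonlinear at $u_0$, and let $u$ be a holomorphic solution near the origin with $u(0)=u_0$. Then there are a polydisc $\Omega$ and solutions $u_M$ on $\Omega$ with $|u_M-u|\le C\,2^{-M}$, each of which, near the origin, is a multi-phase solution of an algebraic reduction.

**Proof.** Put $r=r_0/8$ and take $\rho^0$ as in the proof of Theorem 1. Let $\mathcal E_x$ be the curve over $u(x,0,0)$. The field $D_{\rho^0}$ is an admissible lift of $\partial_x$ to this family. It is holomorphic outside the discs $|z|\le r/4$.

By the Gunning–Narasimhan theorem [8], every open Riemann surface carries a holomorphic function without critical points. Take such a function $L$ on the complement of the centres in the fibre over $x=0$. Extend it so that it is constant along $D_{\rho^0}$. For small $x$ we get a function without critical points on $\mathcal E_x\setminus\{|z|\le r/3\}$, and
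$$\rho^0=[L_x/L_z]_-.$$

We approximate $L$ by meromorphic functions. Fix $M_0$ so large that
$$H^1\Big(\mathcal E_x,\ \mathcal O\big(M_0\textstyle\sum o_s-(l+1)S\big)\Big)=0.$$
By the Riemann–Roch theorem and base change, there is a kernel $K(p,z)$ with the following properties:

* it depends holomorphically on $x$, and on $p$ near the circles $|p|=r$;
* it is meromorphic in $z\in\mathcal E_x$ and is $O(\zeta^{l+1})$ at $S$;
* its only singularities are $\kappa(z,p)$ and poles of order at most $M_0$ at the centres.

Let $T_M$ be the part of the Laurent series of $L$ in the discs with exponents below $-M$. It is $O(2^{-M})$ on $|z|=r$. For $M\geq M_0$ and $z$ outside these circles, put
$$L_M(z)=L(z)-\sum_s\frac1{2\pi i}\oint_{|p|=r}T_M(p)K(p,z)\,dp.$$
This function extends meromorphically to $\mathcal E_x$, with poles of order at most $M$ at the centres only. The difference $L_M-L$ is $O(\zeta^{l+1})$ at $S$, and it is $O(2^{-M})$ outside the discs $|z|<2r$. So for large $M$ all zeros of $dL_M$ lie in the discs $|z|<3r$.

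Next add to $L_M$ a small generic section of $\mathcal O(M\sum o_s-(l+1)S)$, holomorphic in $x$, keeping these estimates. For large $M$ such sections have arbitrary first and second derivatives at any given point of the punctured discs. By Sard's theorem we can therefore arrange that, at $x=0$, the zeros of $dL_M$ are simple. We can also make the poles have order exactly $M$.

For $x$ near zero, $L_M$ now defines a path $R^j(x)$ in a Hurwitz space. The lift of $\partial_x$ at fixed $L_M$ is admissible, because near $S$ it differs from $D_{\rho^0}$ by $O(\zeta^{l+1})\partial_\zeta$. Hence $\zeta$, transported at fixed $L_M$, stays in the same $\mathfrak h$-orbit as the coordinate of the family. This means that $u(R(x))=u(x,0,0)$.

Solve (6) for this algebraic reduction with the initial data $R^j(x)$, and call the resulting solution $u_M$. Its density on the line is
$$\rho^0_M=\sum_j\frac{R^j_x}{L_M''(p_j)}\,\kappa(z,p_j)=\big[\partial_xL_M/\partial_zL_M\big]_-.$$
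The last expression is defined for $|z|>3r$ on a disc in $x$ independent of $M$, and it equals $\rho^0+O(2^{-M})$ there. Proposition 2 with $r_1=3r$ completes the proof. ∎

**Remark 5.** For hyperbolic systems it is natural to ask whether smooth solutions are limits, on a fixed domain, of multi-phase solutions with real Riemann invariants. Proposition 3 gives this only at the level of jets. The analogue of Theorem 1 in four or more independent variables is not treated here either.

**Remark 6.** The algebra $\mathfrak a$ of Section 5 is a point of a Sato Grassmannian. Theorem 2 shows that, with finitely many fields, only points coming from algebraic curves occur. It remains to be seen what happens with infinitely many fields, as in the hierarchies attached to arbitrary tau-functions that were proposed in [15].
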